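\documentclass[12pt,leqno]{article}
\usepackage{amssymb, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the Frankl--Kupavskii theorem\\ on almost intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mathcal F$ be a family of $k$-subsets of an $n$-set, $k\ge 3$, in which some two members are disjoint but no member is disjoint from two others.
Frankl and Kupavskii proved that $|\mathcal F|\le\binom{n-1}{k-1}-\binom{n-k-1}{k-1}+2$ for $n>(2+o(1))k$ and determined the extremal family.
We give a short proof, based on a dimension count and the Kruskal--Katona Theorem.
It also yields the best possible range (Theorem~\ref{th:main}): $n\ge 2k+2$ for $k\ge4$, and $n\ge 10$ for $k=3$.
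\end{abstract}

\section{Introduction}
\label{sec:1}

We write $[a,b]=\{a,a+1,\ldots,b\}$ and $[n]=[1,n]$, and $\binom Xk$ stands for the family of $k$-subsets of $X$.
A family is \emph{intersecting} if no two of its members are disjoint.
By the Erd\H os--Ko--Rado Theorem \cite{EKR}, an intersecting family $\mathcal F\subset\binom{[n]}k$ with $n\ge2k$ has at most $\binom{n-1}{k-1}$ members.
Hilton and Milner found the maximum for families without a common element. Put
\begin{align*}
\mathcal H&=\Bigl\{H\in\tbinom{[n]}k: 1\in H,\ H\cap[2,k+1]\ne\emptyset\Bigr\}\cup\bigl\{[2,k+1]\bigr\},\\
\mathcal T&=\Bigl\{T\in\tbinom{[n]}k: |T\cap[3]|\ge2\Bigr\}.
\end{align*}

\begin{theorem}[\cite{HM}]
\label{th:HM}
Let $n>2k\ge6$. If $\mathcal G\subset\binom{[n]}k$ is intersecting and no element lies in all its members, then
$|\mathcal G|\le|\mathcal H|=\binom{n-1}{k-1}-\binom{n-k-1}{k-1}+1$.
In case of equality $\mathcal G$ is isomorphic to $\mathcal H$, or $k=3$ and $\mathcal G$ is isomorphic to $\mathcal T$.
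\end{theorem}

\begin{definition}
A family is \emph{almost intersecting} if it contains two disjoint sets, but none of its members is disjoint from two other members.
\end{definition}

Gerbner, Lemons, Palmer, Patk\'os and Sz\'ecsi \cite{GLPPS} showed that such families still obey the Erd\H os--Ko--Rado bound when $n\ge2k+2$.
Frankl and Kupavskii \cite{FK} then identified the largest one.

\begin{example}
Add to $\mathcal H$ one $k$-set that contains $1$ and avoids $[2,k+1]$.
The resulting family $\mathcal B^+$ is almost intersecting.
\end{example}

They proved that $\mathcal B^+$ is the unique extremal family in three ranges:
\begin{equation}
\label{eq:FK}
k=3,\ n\ge13;\qquad k\ge4,\ n\ge3k+3;\qquad k\ge10,\ n>2k+2\sqrt k+4.
\end{equation}
Their proof treats $k=3$ by a separate structural analysis.
For $k\ge4$ it combines Theorem~\ref{th:HM} with Bollob\'as's set-pair inequality \cite{B}, Frankl's theorem on the maximum degree \cite{F} and the Kruskal--Katona Theorem.
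It then splits into cases according to the degree and to $n$, each with its own binomial estimates.
The problem was later studied for $s$-almost $t$-intersecting families by Liu, Wang and Yao \cite{LWY}.

We prove the following statement, which contains the theorem of \cite{FK}.

\begin{theorem}
\label{th:main}
Let $k\ge4$ and $n\ge2k+2$, or $k=3$ and $n\ge10$.
Every almost intersecting family $\mathcal F\subset\binom{[n]}k$ satisfies
\begin{equation}
\label{eq:main}
|\mathcal F|\le|\mathcal B^+|=\binom{n-1}{k-1}-\binom{n-k-1}{k-1}+2,
\end{equation}
with equality only if $\mathcal F$ is isomorphic to $\mathcal B^+$.
\end{theorem}

The range cannot be enlarged.
The almost intersecting family $\binom{[2k]}k$ is larger than $\mathcal B^+$ for $n=2k$, $n=2k+1$ and $(n,k)=(8,3)$, and it has the same size for $(n,k)=(9,3)$.

Sections~\ref{sec:2} and~\ref{sec:3} give a single argument for all $k\ge3$ and $n$ with
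\begin{equation}
\label{eq:range}
(n-2k)(k-2)>k+1.
\end{equation}
This holds whenever $n\ge2k+5$, so it covers all of \eqref{eq:FK}.
Section~\ref{sec:4} deals with the three pairs $(n,k)$ in Theorem~\ref{th:main} that violate \eqref{eq:range}, and is not needed for the theorem of \cite{FK}.
The only results quoted are the Kruskal--Katona Theorem and, when there is just one disjoint pair, Theorem~\ref{th:HM}.

The disjoint pairs of an almost intersecting family $\mathcal F$ form a matching.
Following \cite{FK}, we denote their number by $\ell\ge1$, and we let $\mathcal F_0$ consist of the members that belong to no such pair.
Thus $|\mathcal F|=|\mathcal F_0|+2\ell$, and each member of $\mathcal F_0$ meets each member of $\mathcal F$.
Shifting need not preserve almost intersection, so we shift $\mathcal F_0$ alone.
The new point is that the $\ell$ discarded pairs lower a certain rank of $\mathcal F_0$ by $\ell$, and shifting cannot raise this rank again.

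The techniques have well-known sources.
Lemma~\ref{lem:rank} adapts Lov\'asz's exterior algebra proof \cite{L} of Bollob\'as's inequality; Scott and Wilmer \cite{SW} used generic projections in a related way for set pairs with an intersection condition.
Lemma~\ref{lem:shift} rests on the known description of a shift as a limit of linear maps, see Murai and Hibi \cite{MH} and Woodroofe \cite{W}.
The two lemmas are close in spirit to Kalai's algebraic shifting \cite{Kal}.
Counting the members of a shifted family by their traces on a $2k$-set is a device of Frankl and F\"uredi \cite{FF}.

We first dispose of the case $\ell=1$, essentially as in \cite{FK}.
Let $P,Q$ be the disjoint pair and suppose that $|\mathcal F|\ge|\mathcal B^+|$.
Then $|\mathcal F_0|\ge\binom{n-1}{k-1}-\binom{n-k-1}{k-1}>\binom{n-2}{k-2}$, so at most one element is common to all members of $\mathcal F_0$.
We may assume that $Q$ contains no such element.
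Theorem~\ref{th:HM} applies to $\mathcal G=\mathcal F\setminus\{P\}$ and shows that, after relabelling, $\mathcal G=\mathcal H$ or $\mathcal G=\mathcal T$.
If $\mathcal G=\mathcal H$ and $1\in P$, then $P\notin\mathcal H$ means that $\mathcal F$ is a copy of $\mathcal B^+$.
Otherwise $P$ avoids a $2$-set all of whose $k$-element supersets lie in $\mathcal G$: take $\{1,y\}$ with $y\in[2,k+1]\setminus P$ for $\mathcal H$, and two elements of $[3]\setminus P$ for $\mathcal T$.
But then $P$ is disjoint from at least $\binom{n-k-2}{k-2}\ge2$ members of $\mathcal F$, which is impossible.

\section{Preliminaries}
\label{sec:2}

Put $N=\binom{2k-1}{k-1}=\binom{2k-1}{k}$.
The exterior power $W=\bigwedge^k\mathbb R^{2k}$ has dimension $\binom{2k}k=2N$, and $(x,y)\mapsto x\wedge y\in\bigwedge^{2k}\mathbb R^{2k}\cong\mathbb R$ is a non-degenerate bilinear form on $W$.
Given vectors $v_1,\ldots,v_n\in\mathbb R^{2k}$ and a set $A=\{a_1<\ldots<a_k\}\subset[n]$, write $v_A=v_{a_1}\wedge\ldots\wedge v_{a_k}\in W$.

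\begin{definition}
The \emph{rank} $\rho(\mathcal A)$ of $\mathcal A\subset\binom{[n]}k$ is the maximum of $\dim\operatorname{span}\{v_A:A\in\mathcal A\}$ over all choices of $v_1,\ldots,v_n\in\mathbb R^{2k}$.
\end{definition}

Taking $v_1,\ldots,v_{2k}$ to be a basis shows that
\begin{equation}
\label{eq:inside}
\Bigl|\mathcal A\cap\tbinom{[2k]}k\Bigr|\le\rho(\mathcal A).
\end{equation}
In both lemmas below we use that a sufficiently small perturbation of finitely many vectors does not decrease the dimension of their span.

\begin{lemma}
\label{lem:rank}
If $\mathcal F\subset\binom{[n]}k$ is almost intersecting with $\ell$ disjoint pairs, then $\rho(\mathcal F_0)\le N-\ell$. In particular, $\ell\le N$.
\end{lemma}

\begin{proof}
Choose $v_1,\ldots,v_n$ attaining $\rho(\mathcal F_0)$.
After a small perturbation any $2k$ of them are independent, so $v_A\wedge v_B\ne0$ if and only if $A\cap B=\emptyset$.
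Let $U_0$ and $U$ be spanned by the $v_A$ with $A\in\mathcal F_0$ and with $A\in\mathcal F$, respectively.
These spaces are orthogonal with respect to our form, hence $\dim U_0+\dim U\le2N$.

If $P,Q\in\mathcal F$ are disjoint, then the functional $x\mapsto x\wedge v_Q$ is non-zero on $v_P$ and vanishes on $v_A$ for all other $A\in\mathcal F$.
So the $2\ell$ vectors $v_P$, $P\in\mathcal F\setminus\mathcal F_0$, are independent modulo $U_0$.
Thus $\dim U=\dim U_0+2\ell$, and $2\dim U_0+2\ell\le2N$.
\end{proof}

Next we recall the \emph{shift} $S_{ij}$ of \cite{EKR}, where $i\ne j$.
For a set $A$ with $j\in A$, $i\notin A$ put $A'=(A\setminus\{j\})\cup\{i\}$.
The family $S_{ij}(\mathcal A)$ arises from $\mathcal A$ by replacing each such $A\in\mathcal A$ with $A'$, unless $A'$ is already in $\mathcal A$.
Clearly $|S_{ij}(\mathcal A)|=|\mathcal A|$.

\begin{lemma}
\label{lem:shift}
For every $\mathcal A\subset\binom{[n]}k$ we have $\rho(S_{ij}(\mathcal A))\le\rho(\mathcal A)$.
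\end{lemma}

\begin{proof}
Fix $v_1,\ldots,v_n$. For $t\ne0$ put $u_j=v_i+tv_j$ and $u_m=v_m$ for $m\ne j$, and let $U_t=\operatorname{span}\{u_A:A\in\mathcal A\}$. Then
\[
u_A=\begin{cases}
v_A&\text{if } j\notin A,\\
tv_A&\text{if } i,j\in A,\\
tv_A\pm v_{A'}&\text{if } j\in A,\ i\notin A.
\end{cases}
\]
If $A\in\mathcal A$ is not replaced, then $v_A\in U_t$; in the third case this is because $A'\in\mathcal A$ and so $v_{A'}=u_{A'}\in U_t$.
If $A$ is replaced, then $v_{A'}\pm tv_A\in U_t$.
Hence for each $B\in S_{ij}(\mathcal A)$ the space $U_t$ contains a vector that tends to $v_B$ as $t\to0$.
For small $t$ this gives
$\dim\operatorname{span}\{v_B:B\in S_{ij}(\mathcal A)\}\le\dim U_t\le\rho(\mathcal A)$.
\end{proof}

Finally, let $\partial_i\mathcal M$ be the family of $i$-sets contained in some member of $\mathcal M$.
In the \emph{colex order}, $A$ precedes $B$ if the largest element of their symmetric difference lies in $B$.

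\begin{theorem}[Kruskal \cite{Kr}, Katona \cite{Ka}]
\label{th:KK}
Let $\mathcal M$ be a family of at least $m$ sets of size $k$, and let $\mathcal C$ consist of the first $m$ sets of size $k$ in the colex order.
Then $|\partial_i\mathcal M|\ge|\partial_i\mathcal C|$ for $0\le i\le k$.
\end{theorem}

\section{The proof of Theorem \ref{th:main} under \eqref{eq:range}}
\label{sec:3}

We may assume that $\ell\ge2$, and we show that $|\mathcal F|<|\mathcal B^+|$.

Apply shifts $S_{ij}$ with $i\le2k<j$ to $\mathcal F_0$ until none of them has any effect.
This process stops, because every change increases the sum of $|A\cap[2k]|$ over the family.
Call the result $\mathcal A$, and let $\mathcal M=\binom{[2k]}k\setminus\mathcal A$.
By \eqref{eq:inside} and Lemmas~\ref{lem:rank} and~\ref{lem:shift},
\[
|\mathcal M|\ge 2N-\rho(\mathcal A)\ge N+\ell.
\]
For any $\mathcal R\subset\binom{[2k]}k$ define
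\[
\mathcal R^*=\Bigl\{G\in\tbinom{[n]}k: G\cap[2k]\subset R\text{ for some }R\in\mathcal R\Bigr\},
\]
so that $|\mathcal R^*|=\sum_{i=0}^k|\partial_i\mathcal R|\binom{n-2k}{k-i}$.
If $G\in\mathcal A$ and $G\cap[2k]\subset R\in\binom{[2k]}k$, then we can exchange the elements of $G\setminus[2k]$ one by one for those of $R\setminus G$ without leaving $\mathcal A$, so $R\in\mathcal A$.
In other words, $\mathcal A\cap\mathcal M^*=\emptyset$.
Let $\mathcal C$ consist of the first $N+\ell$ sets of size $k$ in the colex order. Theorem~\ref{th:KK} yields
\begin{equation}
\label{eq:colex}
|\mathcal F_0|=|\mathcal A|\le\binom nk-|\mathcal M^*|\le\binom nk-|\mathcal C^*|.
\end{equation}

It remains to count members of $\mathcal C^*$. Since $\ell\le N$,
\[
\mathcal C=\tbinom{[2k-1]}k\cup\bigl\{L\cup\{2k\}:L\in\mathcal L\bigr\},
\]
where $\mathcal L\subset\binom{[2k-1]}{k-1}$ consists of the first $\ell$ sets of size $k-1$ in the colex order.
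In particular, $[k-1]\in\mathcal L$.
Let $\mathcal E=\{E\in\partial_{k-2}\mathcal L:E\not\subset[k-1]\}$.
Then $\mathcal C^*$ contains the following four pairwise disjoint classes of $k$-sets:
\begin{itemize}
\item[(a)] the $\binom{n-1}k$ sets avoiding $2k$;
\item[(b)] the $\binom{n-k-1}{k-1}$ subsets of $[k-1]\cup[2k,n]$ containing $2k$;
\item[(c)] the $\ell-1$ sets $L\cup\{2k\}$ with $L\in\mathcal L$, $L\ne[k-1]$;
\item[(d)] the $(n-2k)|\mathcal E|$ sets $E\cup\{2k,y\}$ with $E\in\mathcal E$, $2k<y\le n$.
\end{itemize}
Substituting this into \eqref{eq:colex} and adding $2\ell$, we get
\begin{equation}
\label{eq:key}
|\mathcal F|\le|\mathcal B^+|+(\ell-1)-(n-2k)|\mathcal E|.
\end{equation}
A set $L\in\mathcal L$ other than $[k-1]$ has $k-1$ subsets of size $k-2$, and at most one of them lies in $[k-1]$.
A set $E\in\mathcal E$ lies in only $k+1$ members of $\binom{[2k-1]}{k-1}$.
Counting the inclusions $E\subset L$ therefore gives
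\begin{equation}
\label{eq:double}
(k+1)|\mathcal E|\ge(k-2)(\ell-1).
\end{equation}
By \eqref{eq:range} and $\ell\ge2$ it follows that $(n-2k)|\mathcal E|>\ell-1$.
Now \eqref{eq:key} shows that $|\mathcal F|<|\mathcal B^+|$. \hfill$\square$

\section{The cases $(n,k)=(10,3)$, $(10,4)$ and $(12,5)$}
\label{sec:4}

These are the only pairs in Theorem~\ref{th:main} for which \eqref{eq:range} fails.
We keep the notation of Section~\ref{sec:3} and the assumption $\ell\ge2$.
Inequalities \eqref{eq:key} and \eqref{eq:double} were derived without \eqref{eq:range}, so they remain valid.

If $k=3$, then $\mathcal L$ is a graph with $|\mathcal E|+2\le5$ non-isolated vertices, and $\mathcal E\ne\emptyset$. Hence
\[
\ell-1\le\binom{|\mathcal E|+2}2-1=\frac{|\mathcal E|(|\mathcal E|+3)}2\le3|\mathcal E|<4|\mathcal E|,
\]
and \eqref{eq:key} gives $|\mathcal F|<|\mathcal B^+|$ for $n=10$.

Now let $k\in\{4,5\}$ and $n=2k+2$.
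The second member of $\mathcal L$ is $[k-2]\cup\{k\}$, so $\mathcal C^*$ contains the set $[k-4]\cup\{k,2k,2k+1,2k+2\}$, where $[0]=\emptyset$.
This set is in none of the classes (a)--(d).
Thus \eqref{eq:key} is strict, and it suffices to show that $2|\mathcal E|\ge\ell-1$.

For $k=5$ this is \eqref{eq:double}.
For $k=4$ and $\ell\le20$ we have $\mathcal L\subset\binom{[6]}3$, so the count behind \eqref{eq:double} gives $4|\mathcal E|\ge2(\ell-1)$.
For $k=4$ and $\ell>20$, each of the $|\mathcal E|+3$ pairs in $\partial_2\mathcal L$ lies in at most five members of $\mathcal L$.
Hence $5(|\mathcal E|+3)\ge3\ell$, and the integer $2|\mathcal E|$ is at least $\frac65\ell-6>\ell-2$. \hfill$\square$

\end{document}
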